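\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\ac}{{\mathrm{ac}}}
\newcommand{\sg}{{\mathrm{s}}}
\newcommand{\ext}{\operatorname{ext}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Extreme reflectionless operators]{Extreme points of spaces of reflectionless operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Dirac operators that are reflectionless on a finite gap set form a compact convex set, and Remling showed that its
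extreme points are the finite gap operators. We determine the extreme points when the finite gap set is replaced by an
arbitrary Borel set $A$ of positive measure. Their closure always consists of exactly those operators whose spectrum is the
essential closure of $A$, and a generic such operator is purely absolutely continuous. Taking the closure is unnecessary if and only if
no nonzero positive singular measure on the essential closure has a Hilbert transform that is integrable over $A$.
The method also proves a conjecture of Poltoratski and Remling on reflectionless Jacobi matrices.
\end{abstract}
\maketitle

\section{Introduction}
The operators in this paper are canonical systems
\[
Jy'(x)=-zH(x)y(x),\quad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad x\in\R ,
\]
among which we count the Dirac equations $Jy'+Wy=-zy$. A trace normed $H$ may be identified with the pair $(m_+,m_-)$ of its
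half line $m$ functions, and every pair of Herglotz functions occurs \cite[Theorem 5.1]{Rembook}.
By a \textit{Herglotz function} we mean a holomorphic map $\C^+\to\C^+$, so systems with a constant real or infinite $m$ function are left out.
Convergence of systems is locally uniform convergence of $m_\pm$.

Fix a Borel set $A\subseteq\R$ of positive Lebesgue measure. Let $\RR(A)$ be the set of systems that are
\textit{reflectionless} on $A$:
\[
m_+(t)=-\overline{m_-(t)}\quad\textrm{for almost every }t\in A .
\]
This is a convex cone, invariant under the maps $m_\pm\mapsto cm_\pm\pm a$, $c>0$, $a\in\R$. We remove this freedom by a normalization.
If $A^c$ is bounded, then $m_+$ is holomorphic at $\infty$, and
\[
\mathcal D(A)=\{H\in\RR(A): m_+(\infty)=i\}
\]
is the set of Dirac operators in $\RR(A)$; see \cite[Theorem 3.2]{RemZ} and \cite[Theorem 1.1]{Rem}.
For any $A$, we can use $\{H\in\RR(A):m_+(i)=i\}$ instead. \textit{Throughout, $\X(A)$ stands for either of these two sets.}

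Write $\R_\infty=\R\cup\{\infty\}$, and for a finite real measure $\nu$ on $\R_\infty$ put
\[
F_\nu(z)=\int_{\R_\infty}\frac{1+tz}{t-z}\,d\nu(t) .
\]
A Herglotz function $F$ equals $\Re F(i)+F_\nu$ for a unique positive $\nu$, which we call its measure.
Given $H$, let $h=m_++m_-$, and denote the measures of
\[
m_\pm,\qquad h,\qquad -\frac1h,\qquad \frac{m_+m_--1}{h}
\]
by $\rho_\pm$, $\rho$, $\tau$, $\mu$, respectively. The last function is the trace of the Weyl matrix, so $\mu$ is a maximal
spectral measure of the whole line problem \cite[Section 3.7]{Rembook}; we count $\infty$ as an eigenvalue if $\mu(\{\infty\})>0$.
Let $K\subseteq\R_\infty$ be the \textit{essential closure} of $A$, the set of points all of whose neighborhoods meet $A$ in positive measure.
The components of $\R_\infty\setminus K$ are the \textit{gaps}. Set
\begin{align*}
\X_0(A)&=\{H\in\X(A):\mu(\R_\infty\setminus K)=0\},\\
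\X_\ac(A)&=\{H\in\X(A):\mu\ll\chi_A\,dt\}.
\end{align*}

Remling \cite[Theorem 1.2]{Rem} proved that the set of extreme points $\ext\mathcal D(U)$ equals $\mathcal D_0(U)$ when $U$ is the complement of
finitely many compact intervals. His proof uses Herglotz functions that are automorphic with respect to a Fuchsian group.
In function theoretic terms, the result describes the extreme normalized holomorphic maps of a finitely connected domain into a half plane, a problem
also treated by Forelli \cite{For} and Heins \cite{Hei}. Here is what is true with no assumption on the set.

\begin{Theorem}\label{T1}
The set $\X(A)$ is compact and convex, and
\begin{equation}\label{incl}
\X_\ac(A)\subseteq\ext\X(A)\subseteq\X_0(A).
\end{equation}
Moreover, $\X_0(A)$ is closed, and $\X_\ac(A)$ is a dense $G_\delta$ subset of it. In particular,
\[
\overline{\ext\X(A)}=\X_0(A).
\]
\end{Theorem}

Both inclusions in \eqref{incl} can be strict, even for open sets whose gaps accumulate at a single point.
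We can say exactly when the finite gap statement survives unchanged.

\begin{Definition}
We call $A$ \textit{thick} if
\[
\int_A|F_\sigma(t)|\,\frac{dt}{1+t^2}=\infty
\]
for every nonzero positive singular measure $\sigma$ that is supported by $K$.
\end{Definition}

The boundary value $F_\sigma(t)$ is just a regularized Hilbert transform of $\sigma$.

\begin{Theorem}\label{T2}
The following are equivalent:\\
(a) $\ext\X(A)=\X_0(A)$;\\
(b) $\ext\X(A)$ is closed;\\
(c) $\X_\ac(A)=\X_0(A)$;\\
(d) $A$ is thick.
\end{Theorem}

Finite gap sets are thick. More generally, if $A^c$ is bounded, it is enough that $A$ have positive upper density at each point of $K\cap\R$;
this covers homogeneous sets. Thickness is also the exact condition for a natural map from $\X(A)$ onto a product of spaces of probability measures, one for each gap,
to be a homeomorphism (Theorem \ref{Tprod}). This gives an infinite gap counterpart of \cite[Theorem 9.1]{Rem}.

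Whether or not $A$ is thick, the individual extreme points are described as follows. The subscript $\sg$ denotes the singular part of a measure.

\begin{Theorem}\label{T3}
An $H\in\X(A)$ is an extreme point if and only if\\
(i) $m_\pm(t)\in\R$ for almost every $t\notin A$;\\
(ii) $\rho_{+,\sg}\perp\rho_{-,\sg}$;\\
(iii) there is no real $\psi\in L^2(\tau_\sg)$, $\psi\ne0$, for which the boundary values of $F_{\psi\tau_\sg}$ belong to $L^\infty(\rho)$.
\end{Theorem}

For open sets with countable boundary, this simplifies to: $H\in\X_0(A)$, and $\rho_\pm$ have no common point mass (Corollary \ref{Ccount}).
No purely spectral description exists in general, since an extreme point can be unitarily equivalent to a non-extreme point.

Behind Theorem \ref{T2} is a criterion for the existence of reflectionless measures with a singular part on a given set (Theorem \ref{Tsing}).
Poltoratski and Remling \cite{PR1} found such a criterion for point masses, as well as necessary conditions in general, and examples with
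singular continuous parts are the subject of \cite{NVY,Li}. Our criterion is analytic; I do not know a purely metric description of thick sets.
Section 7 shows that testing point masses is not enough.

The approximation argument for Theorem \ref{T1} has a further consequence. For a compact set $L\subseteq\R$, let $\mathcal J_0(L)$ be the space of
bounded whole line Jacobi matrices that are reflectionless on $L$ and have their spectrum in $L$, with the metric
$\sum 2^{-|n|}(|a_n-a_n'|+|b_n-b_n'|)$ on the coefficients.

\begin{Theorem}\label{T4}
Let $L_n,L\subseteq[-R,R]$ be compact sets of positive measure. Then $\mathcal J_0(L_n)\to\mathcal J_0(L)$ in Hausdorff distance if and only if
$L_n\to L$ in Hausdorff distance and $|L_n\,\Delta\,L|\to0$.
\end{Theorem}

This was conjectured in \cite{PR2}. That paper proves the ``only if'' part and settles the case $|L|=0$. It proves the ``if'' part
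under the assumption that the measures $\rho$ of the matrices in $\mathcal J_0(L)$ have no singular continuous part on $L$.

We do not use covering maps. We work with the Krein function parametrization of reflectionless operators from \cite{Craig,PR1,PR2}, and
we combine it with convex combinations of the functions $-1/h$, rather than of $h$.

\section{Krein functions and spectral measures}
We view $\R_\infty$ as an oriented circle, with the probability measure $d\ell=dt/(\pi(1+t^2))$. A real M\"obius change of the variable $z$ lets us treat $\infty$ like any other point.
Measures converge in the weak $*$ sense unless we say otherwise. If $F$ is a Herglotz function with measure $\nu$, then $d\nu_\ac=\Im F\,d\ell$. We write
\[
\nu^A=\chi_A\nu_\ac,\qquad \nu^\perp=\nu-\nu^A .
\]
Let $\HH(A)$ be the set of Herglotz functions with $\Re F=0$ almost everywhere on $A$, and let $\HH_\ac(A)$ be the subset where $\nu^\perp=0$.
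Both are convex cones, and $\HH(A)$ is invariant under $F\mapsto-1/F$.

A pair $(m_+,m_-)$ is in $\RR(A)$ precisely if $h\in\HH(A)$ and $\rho_+^A=\rho_-^A$, that is,
\begin{equation}\label{split}
\rho_\pm=\tfrac12\rho^A+\rho_\pm^\perp,\qquad \rho_+^\perp+\rho_-^\perp=\rho^\perp .
\end{equation}
Conversely, any $h\in\HH(A)$ and any splitting of $\rho^\perp$ into two positive measures give an element of $\RR(A)$, unique up to $m_\pm\mapsto m_\pm\pm a$.

The systems that are reflectionless on $A$ form a compact set if the trivial ones are included \cite[Chapter 7]{Rembook}. The value $m_+(i)$ is continuous on this set,
and so is $m_+(\infty)$ when $A^c$ is bounded, by a normal families argument. Hence $\X(A)$ is compact and convex, and the normalizing map
$\RR(A)\to\X(A)$ is continuous.

For real $\phi\in L^\infty$, put $E_\phi=\exp(\pi F_{\phi\ell})$. Then $|E_\phi(i)|=1$ and $\arg E_\phi(t)=\pi\phi(t)$. The map $\phi\mapsto\log|E_\phi(t)|$ is a multiple of the
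conjugate function operator, so it is linear and bounded on $L^2(\ell)$. Every Herglotz function has the form $F=|F(i)|E_\xi$, with a unique
\textit{Krein function} $0\le\xi\le1$, and every such $\xi$ other than the constants $0,1$ occurs.
We have $F\in\HH(A)$ if and only if $\xi=1/2$ on $A$, and $-1/F$ has Krein function $1-\xi$. Finally, $F_n\to F$ if and only if $|F_n(i)|\to|F(i)|$ and $\xi_n\to\xi$ weakly in $L^2(\ell)$.

We use the following standard facts; see \cite{AD}, and \cite[Lemma 2.4]{PR1} for (K2). Here $F$ has measure $\nu$ and Krein function $\xi$, and $I$ is an open arc.
\begin{itemize}
\item[(K1)] If $\xi\le1/2$ on $I$, or $\xi\ge1/2$ on $I$, then $\nu_\sg(I)=0$.
\item[(K2)] $\nu(\{x\})>0$ if and only if $\int_{x-1}^{x+1}|\xi(t)-\chi_{(x,\infty)}(t)|\,\frac{dt}{|t-x|}<\infty$.
\item[(K3)] $\nu(I)=0$ if and only if $\xi$ is a \textit{down step} on $I$: it equals $1$ on an initial subarc and $0$ on the rest. Either piece may be empty.
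\item[(K4)] If $\phi=0$ on $I$, then $E_\phi$ is holomorphic and positive on $I$. If $FE_\phi$ is a Herglotz function, its measure on $I$ is $E_\phi\,d\nu$.
\end{itemize}
We also need Poltoratski's theorem \cite{Pol}; see \cite[Section 2]{PR1} for this form of it.
\begin{itemize}
\item[(P)] Let $\lambda$ be a finite real measure and $a\in\R$. For $\nu_\sg$-almost every $x$, the quotient $(a+F_\lambda(z))/F(z)$ tends to the
Radon--Nikodym derivative $(d\lambda/d\nu)(x)$ as $z\to x$ vertically.
\end{itemize}

\begin{Lemma}\label{Llsc}
The map $F\mapsto\nu^A(\R_\infty)=\int_A|F|\,d\ell$ is lower semicontinuous on $\HH(A)$. Hence $\nu^\perp(\R_\infty)$ and $\nu^\perp(K)$ are upper semicontinuous.
\end{Lemma}
\begin{proof}
If $F_n\to F$, then $\log|F_n|\to\log|F|$ weakly in $L^2(\ell)$. The functional $u\mapsto\int_Ae^u\,d\ell$ is convex and, by Fatou's lemma, norm lower semicontinuous.
So it is weakly lower semicontinuous. For the second claim, note that $\nu^A$ is supported by $K$ and that the mass of a closed set is upper semicontinuous.
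\end{proof}

Part (b) of the next lemma is a version of the classical description of whole line spectral measures due to Kac and Gilbert; compare \cite{Gil}.
We write $\alpha\wedge\beta$ for the largest measure below $\alpha$ and $\beta$.

\begin{Lemma}\label{Lmat}
Let $(m_+,m_-)$ be any pair of Herglotz functions.\\
(a) We have $m_+/h=a+F_{\psi\tau}$ for some $a\in\R$ and some real $\psi\in L^2(\tau)$.\\
(b) The measures $\mu$ and $\tau+\rho_+\wedge\rho_-$ have the same null sets.
\end{Lemma}
\begin{proof}
Put $G=-1/h$, $q=m_+/h$, $\widetilde G=m_+m_-/h$. A calculation gives
\begin{equation}\label{ident}
\Im\widetilde G=\frac{(\Im q)^2}{\Im G}+\frac{\Im m_+\,\Im m_-}{\Im m_++\Im m_-}.
\end{equation}
Thus $\widetilde G$ is a Herglotz function, with measure $\widetilde\tau$, say, and $s^2G+2sq+\widetilde G$ has non-negative imaginary part for all $s\in\R$.
It follows that $q=a+F_\kappa$ for a real measure $\kappa$ with $s^2\tau+2s\kappa+\widetilde\tau\ge0$ for all $s$. Hence $\kappa=\psi\tau$ with $\psi^2\tau\le\widetilde\tau$, which proves (a).

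By the Cauchy--Schwarz inequality, $(\Im q)^2\le\Im G\,\Im F_{\psi^2\tau}$. The last term of \eqref{ident} lies between $\frac12\min\Im m_\pm$ and $\min\Im m_\pm$.
Inequalities between Poisson integrals pass to the measures, so
\[
\tfrac12\,\rho_+\wedge\rho_-\le\widetilde\tau\le\psi^2\tau+\rho_+\wedge\rho_- .
\]
Since $\mu=\tau+\widetilde\tau$, we obtain (b).
\end{proof}

In particular, for $H\in\RR(A)$,
\begin{equation}\label{acchar}
\mu^\perp=0\quad\Longleftrightarrow\quad\tau^\perp=0\ \textrm{ and }\ \rho_+^\perp\perp\rho_-^\perp .
\end{equation}
Note also that $(m_+m_--1)/h\in\HH(A)$, because $m_+m_-=-|m_+|^2$ on $A$.

The group $\mathrm{PSL}(2,\R)$ acts on $\RR(A)$ by applying a linear fractional transformation to $m_+$ and $-m_-$; compare \cite{ForRem}. This preserves the null sets of $\mu$.
Indeed, the rotations $\mathrm{SO}(2)$ leave $(m_+m_--1)/h$ unchanged, and for the maps $m_\pm\mapsto cm_\pm\pm a$ we can use Lemma \ref{Lmat}(b).

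\section{Proof of Theorem \ref{T3}}
Call $h\in\HH(A)$ \textit{indecomposable} if $h=h_1+h_2$ with $h_j\in\HH(A)$ implies that $h_1/h$ is constant. We first reduce the problem to this scalar notion.

\begin{Lemma}\label{Lred}
An $H\in\X(A)$ is extreme if and only if $\rho_+^\perp\perp\rho_-^\perp$ and $h$ is indecomposable.
\end{Lemma}
\begin{proof}
Consider decompositions $m_\pm=u_\pm+v_\pm$ with $(u_+,u_-)$ and $(v_+,v_-)$ in $\RR(A)$. Normalizing the two summands turns such a decomposition into a convex combination in $\X(A)$.
So $H$ is extreme if and only if we always have $u_\pm=cm_\pm\pm a$ for some $c>0$, $a\in\R$.

Suppose that $H$ is extreme, and let $\sigma=\rho_+^\perp\wedge\rho_-^\perp$. By \eqref{split}, we may take $u_\pm=\frac12(m_\pm\pm F_\sigma)$ and $v_\pm=\frac12(m_\pm\mp F_\sigma)$.
Since $u_++u_-=h/2$, we get $c=1/2$, so $F_\sigma$ is a real constant and $\sigma=0$.
Next, let $h=h_1+h_2$ with $h_j\in\HH(A)$, and let $\rho_1\le\rho$ be the measure of $h_1$. Write $\rho_\pm=w_\pm\rho$, and choose $u_\pm$ with measures $w_\pm\rho_1$ and sum $h_1$.
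Then $(u_\pm)$ and $(m_\pm-u_\pm)$ are in $\RR(A)$ by \eqref{split}, so $h_1=ch$.

Conversely, assume the two conditions, and let a decomposition be given. Then $u_++u_-=ch$. The measures $\nu_\pm$ of $u_\pm$ satisfy $\nu_\pm^A=\frac c2\rho^A$,
$\nu_\pm^\perp\le\rho_\pm^\perp$, and $\nu_+^\perp+\nu_-^\perp=c\rho^\perp$. Mutual singularity forces $\nu_\pm^\perp=c\rho_\pm^\perp$. Hence $u_\pm=cm_\pm\pm a$.
\end{proof}

\begin{Lemma}\label{Lnec}
Let $h\in\HH(A)$ be indecomposable. Then $h$ is real almost everywhere on $A^c$, and $\tau$ is supported by $K$.
\end{Lemma}
\begin{proof}
Let $\xi$ be the Krein function of $h$. If the first claim fails, then $\epsilon\le\xi\le1-\epsilon$ on a set $B\subseteq A^c$ of positive measure, for some $\epsilon>0$.
Put $e=E_{\chi_B/4}$ and $k=e/(1+e)$. This function is non-constant, bounded by $1$, and real almost everywhere off $B$.
For small $\delta>0$, the functions $\log(1\pm\delta k)$ are bounded. Their imaginary parts vanish off $B$ and have modulus at most $\pi\epsilon$ on $B$.
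So $h(1\pm\delta k)\in\HH(A)$, and these two functions add up to $2h$. This is a contradiction.

Now let $I$ be a gap. After a M\"obius change of variable, $I=(0,\infty)$. The function $S=E_{\xi\chi_I}$ has non-negative imaginary part and is positive on $(-\infty,0)$.
The functions with these properties are exactly the nonzero Stieltjes functions
\[
S(z)=c+\int_{[0,\infty)}\frac{d\omega(t)}{t-z},\qquad c\ge0,\ \omega\ge0 .
\]
Unless $S=c$ or $S=b/(t-z)$, we can write $S=S_1+S_2$ with non-proportional Stieltjes functions $S_j$. Their Krein functions vanish off $I$, so
$S_jE_{\xi\chi_{I^c}}\in\HH(A)$, and we have decomposed $h$. Therefore $\xi=0$ or $\xi=\chi_{(t,\infty)}$ on $I$. Thus $1-\xi$ is a down step on $I$, and $\tau(I)=0$ by (K3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Condition (i) is necessary by Lemmas \ref{Lred} and \ref{Lnec}, so we assume it. Then $\rho_\pm^\perp=\rho_{\pm,\sg}$ and $\tau^\perp=\tau_\sg$.
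By Lemma \ref{Lred}, it remains to show that $h$ is indecomposable if and only if (iii) holds.

We start with an observation. Suppose that $q$ is real almost everywhere on $A$ and $hq=a+F_{k\rho}$ with $a\in\R$ and real $k\in L^1(\rho)$. Then
\begin{equation}\label{qk}
q(t)=k(t)\quad\textrm{for $\rho$-almost every }t .
\end{equation}
For $\rho^A$ this follows from $k\Im h=\Im(hq)=q\Im h$, and for $\rho_\sg$ it is (P).

Assume (iii), and let $h=h_1+h_2$ with $h_j\in\HH(A)$. Lemma \ref{Lmat}(a), for the pair $(h_1,h_2)$, gives $q:=h_1/h=a+F_{\psi\tau}$ with $\psi\in L^2(\tau)$.
Since $q$ is real on $A$, we have $\psi\tau=\psi\tau_\sg$. The measure of $h_1$ is $k\rho$ with $0\le k\le1$, so $q\in L^\infty(\rho)$ by \eqref{qk}. Hence $\psi=0$, and $q$ is constant.

Conversely, take any real $\psi\in L^2(\tau_\sg)$, and put $q=F_{\psi\tau_\sg}$, $p=F_{\psi^2\tau_\sg}$. The symmetric matrix
\[
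N=\begin{pmatrix}-1/h&q\\q&p\end{pmatrix}
\]
satisfies $\Im N\ge0$. For $s\in\R$ and $\zeta=(h(s+q),1)^t$, we find
\[
0\le\Im\zeta^*N\zeta=\Im\left(s^2h+2s\,hq+hq^2+p\right).
\]
As in the proof of Lemma \ref{Lmat}(a), it follows that $hq=a+F_{k\rho}$ with $k\in L^2(\rho)$. The function $q$ is real almost everywhere, so \eqref{qk} applies; in particular, the boundary
values in (iii) exist. If $\psi\neq0$ and $|q|\le C$ holds $\rho$-almost everywhere, then $h(2C\pm q)$ have the positive measures $(2C\pm k)\rho$. They belong to $\HH(A)$ and add up to $4Ch$.
Since $q$ is not constant, $h$ is decomposable.
\end{proof}

This also proves \eqref{incl}. If $H\in\X_\ac(A)$, then \eqref{acchar} gives (i) and (ii), and (iii) holds because $\tau_\sg=0$.
If $H$ is extreme, then $\tau$ and $\rho_+\wedge\rho_-=\frac12\rho^A$ are supported by $K$, so $H\in\X_0(A)$ by Lemma \ref{Lmat}(b).

\section{Proof of Theorem \ref{T1}}
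The set $\X_0(A)$ is closed because $\mu$ depends continuously on $H$. The set $\X_\ac(A)$ is a $G_\delta$ because it is the zero set of the upper semicontinuous function $\mu^\perp(\R_\infty)\ge0$.
What remains is density.

In view of \eqref{acchar}, we want to approximate $G=-1/h$ by functions from $\HH_\ac(A)$ and then split $\rho^\perp$ into mutually singular parts. The difficulty is that
mass could move from $\rho^\perp$ into $\rho^A$ during the approximation, and by \eqref{split} such mass must be split evenly. Lemma \ref{Lapp2} prevents this.

\begin{Lemma}\label{Lapp1}
If $G\in\HH(A)$ and its measure is supported by $K$, then there are $G_n\in\HH_\ac(A)$ with $G_n\to G$.
\end{Lemma}
\begin{proof}
Let $\xi$ be the Krein function of $G$. Choose distinct density points $x_1,x_2,\ldots$ of $A$ that are dense in $K$. For $n\ge2$, the points $x_1,\ldots,x_n$ cut $\R_\infty$ into open arcs.
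On each such arc $J$, pick $y\in\overline J$. Let $\xi_n=1/2$ on $A\cap J$, and on $J\setminus A$ let $\xi_n=1$ before $y$ and $\xi_n=0$ after $y$. By the intermediate value theorem,
we can choose $y$ so that $\int_J(\xi_n-\xi)\,d\ell=0$.

Put $G_n=|G(i)|E_{\xi_n}\in\HH(A)$. This function is real almost everywhere off $A$. By (K1), the singular part of its measure is carried by the finitely many points $x_j$ and $y$.
By (K2), there is no mass at $x_j$, which is a density point of a set where $\xi_n=1/2$. There is none at a point $y\in J$ either, since $\xi_n\ge1/2$ to its left. Thus $G_n\in\HH_\ac(A)$.

The primitive $D_n(t)=\int_{x_1}^t(\xi_n-\xi)\,d\ell$ vanishes at $x_1,\ldots,x_n$ and is $1$-Lipschitz with respect to $\ell$. So $D_n\to0$ uniformly on $K$.
On a gap, both $\xi_n$ and, by (K3), $\xi$ are down steps, so $D_n$ is monotone there. Hence $D_n\to0$ uniformly on $\R_\infty$, and $\xi_n\to\xi$ weakly.
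\end{proof}

\begin{Lemma}\label{Lapp2}
In Lemma \ref{Lapp1}, we can arrange that the measures $\rho_n,\rho$ of $-1/G_n,-1/G$ satisfy $\rho_n^\perp\to\rho^\perp$.
\end{Lemma}
\begin{proof}
Start with the $G_n$ from Lemma \ref{Lapp1}. Then $\log|G_n|\to\log|G|$ weakly in $L^2(\ell)$. By Mazur's theorem, there are finite convex combinations with
\[
\sum_{k\ge n}c_{nk}\log|G_k|\to\log|G|
\]
in norm and, on a subsequence, almost everywhere. Put $P_n=\sum_k c_{nk}G_k$. Then $P_n\in\HH_\ac(A)$ and $P_n\to G$.
On $A$, all these functions take values in $i(0,\infty)$, so their moduli add. The inequality between arithmetic and geometric means gives $\liminf|P_n|\ge|G|$ almost everywhere on $A$.

Fix $Q\in\HH_\ac(A)$. For $\epsilon>0$, we have $1/|P_n+\epsilon Q|\le1/(\epsilon|Q|)$ on $A$, and this bound is integrable because $-1/Q\in\HH(A)$. By dominated convergence,
\[
\int_A\left(\frac1{|P_n+\epsilon Q|}-\frac1{|G|}\right)^{+}d\ell\to0\qquad(n\to\infty).
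\]
This remains true with $\epsilon=\epsilon_n\to0$, if $\epsilon_n$ decreases slowly enough. Redefine $G_n=P_n+\epsilon_nQ$. We still have $G_n\in\HH_\ac(A)$ and $G_n\to G$.
Lemma \ref{Llsc} gives $\liminf\int_A|G_n|^{-1}d\ell\ge\int_A|G|^{-1}d\ell$, so $1/|G_n|\to1/|G|$ in $L^1(A,\ell)$. In other words, $\rho_n^A\to\rho^A$ in norm. Subtract this from $\rho_n\to\rho$.
\end{proof}

We let the set vary in the next lemma, for later use. The symbol $\rho_n^\perp$ refers to the set $A_n$, which is assumed to have positive measure.

\begin{Lemma}\label{Lsplit}
Let $H\in\RR(A)$, and assume that $\rho_+,\rho_-$ have no common point mass. Suppose that $h_n\in\HH(A_n)$, $h_n\to h$, and $\rho_n^\perp\to\rho^\perp$.
Then there are $H_n\in\RR(A_n)$ with $H_n\to H$, $m_{n,+}+m_{n,-}=h_n$, and $\rho_{n,+}^\perp\perp\rho_{n,-}^\perp$.
\end{Lemma}
\begin{proof}
Cut $\R_\infty$ into short arcs. Each point mass of $\rho^\perp$ belongs entirely to $\rho_+$ or to $\rho_-$. So each arc $J$ has a Borel subset of $\rho^\perp$ measure $\rho_+^\perp(J)$:
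take the atoms of $\rho_+$ and a suitable portion of the continuous part. Thus $\rho_+^\perp$ is a limit of measures $\chi_B\rho^\perp$.
By regularity, we may take each $B$ to be a finite union of arcs whose endpoints are not atoms of $\rho^\perp$. For such $B$, we have $\chi_B\rho_n^\perp\to\chi_B\rho^\perp$.
A diagonal argument produces sets $B_n$ with $\chi_{B_n}\rho_n^\perp\to\rho_+^\perp$. Define
\[
\rho_{n,+}=\tfrac12(\rho_n-\rho_n^\perp)+\chi_{B_n}\rho_n^\perp,\qquad m_{n,+}=\Re m_+(i)+F_{\rho_{n,+}},
\]
and $m_{n,-}=h_n-m_{n,+}$. By \eqref{split}, these pairs have the stated properties.
\end{proof}

\begin{Lemma}\label{Lrot}
For all but countably many rotations of a given $H\in\RR(A)$, the measures $\rho_\pm$ have no common point mass.
\end{Lemma}
\begin{proof}
Suppose that after rotating by $g$ there is a common point mass at $x$. Then $x$ is one of the countably many atoms of $\mu$, by Lemma \ref{Lmat}(b).
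Moreover, $g\cdot m_+(z)\to\infty$ as $z\to x$ vertically. For given $x$, this determines $g$ up to sign.
\end{proof}

Now let $H\in\X_0(A)$. By Lemma \ref{Lrot}, we may apply an arbitrarily small rotation and assume that $\rho_\pm$ have no common point mass. The measure $\tau\le\mu$ is still supported by $K$.
Lemma \ref{Lapp2} gives functions $h_n=-1/G_n$ with $\tau_n^\perp=0$ to which Lemma \ref{Lsplit} applies. The resulting $H_n\to H$ satisfy $\mu_n^\perp=0$, by \eqref{acchar}.
After normalization they lie in $\X_\ac(A)$. This completes the proof of Theorem \ref{T1}.

\section{Singular parts of reflectionless measures}
\begin{Theorem}\label{Tsing}
For a Borel set $B\subseteq\R_\infty$, the following are equivalent:\\
(a) the measure $\rho$ of some $h\in\HH(A)$ satisfies $\rho_\sg(B)>0$;\\
(b) some nonzero positive singular measure $\sigma$ with $\sigma(B^c)=0$ satisfies $\int_A|F_\sigma|\,d\ell<\infty$.
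\end{Theorem}
For $B=\{x\}$, this is \cite[Theorem 1.2]{PR1}. The idea of perturbing the Krein function on $A$ also comes from that paper.
\begin{proof}
Assume (a). Choose a compact Lebesgue null set $C\subseteq B$ with $\rho(C)>0$, and put $\sigma=\chi_C\rho$. For a compact set $D\subseteq A\setminus C$, let
$\phi=-\frac12\chi_D\operatorname{sgn}F_\sigma$. Since the Krein function of $h$ equals $1/2$ on $D$, the function $hE_\phi$ is a Herglotz function. Its measure has total mass at most $|h(i)|$.
The kernel $(1+st)/(s-t)$ is antisymmetric, and it is bounded on $C\times D$. Fubini's theorem, the inequality $x\le e^x$, and (K4) now give
\[
\frac\pi2\int_D|F_\sigma|\,d\ell=\int_C\pi F_{\phi\ell}\,d\sigma\le\int_CE_\phi\,d\rho\le|h(i)| .
\]
Letting $D$ exhaust $A\setminus C$ up to a null set, we obtain (b).

Assume (b), with $\sigma$ a probability measure. Then $F_\sigma=E_{\xi_0}$, where $\xi_0$ takes only the values $0$ and $1$. Let $\xi_1=1/2$ on $A$ and $\xi_1=\xi_0$ elsewhere. For $0\le r\le1$, put
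\[
h_r=E_{(1-r)\xi_0+r\xi_1},
\]
and call its measure $\lambda_r$. Then $h_0=F_\sigma$, $h_1\in\HH(A)$, and $|h_r|=|h_0|^{1-r}|h_1|^r$. We have $\Im h_r=0$ almost everywhere off $A$, and $\Im h_r=\sin(\pi r/2)|h_r|$ on $A$. By H\"older's inequality,
\[
\lambda_{r,\ac}(\R_\infty)\le\sin\frac{\pi r}2\left(\int_A|h_0|\,d\ell\right)^{1-r}\left(\int_A|h_1|\,d\ell\right)^{r}.
\]
Both integrals are finite, so this tends to zero as $r\to0$. On the other hand, $\lambda_r(\R_\infty)=\Im h_r(i)\to1$. We can thus fix $r\in(0,1)$ with $\lambda_{r,\sg}\ne0$.

By (P), at $\lambda_{r,\sg}$-almost every point the quotients $h_0/h_r$ and $h_1/h_r$ have the finite limits $d\sigma/d\lambda_r$ and $d\lambda_1/d\lambda_r$.
Neither limit is zero, because $|h_0/h_r|^{1-r}|h_1/h_r|^r=1$. So $\lambda_{r,\sg}$ is absolutely continuous with respect to both $\sigma$ and $\lambda_1$. This implies $\lambda_{1,\sg}(B)>0$.
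\end{proof}

By \cite[Theorem 1.1(a)]{PR1}, $\rho_\sg$ gives no weight to the set of real points where $A$ has positive upper density. Together with Theorem \ref{Tsing}, and (K1) near $\infty$,
this proves the sufficient condition for thickness stated in the introduction.

\section{Proof of Theorem \ref{T2}}
\begin{Lemma}\label{Lthick}
The set $A$ is thick if and only if $\rho^\perp(K)=0$ for all $h\in\HH(A)$. If $A$ is not thick, then $\rho_\sg(K)>0$ for some extreme point of $\X(A)$.
\end{Lemma}
\begin{proof}
If $A$ is not thick, then $\rho^\perp(K)>0$ for some $h$, by Theorem \ref{Tsing}. Now suppose that there is such an $h$. Normalizing the pair $(h/2,h/2)$, we see that the function
$H\mapsto\rho^\perp(K)$ is not identically zero on $\X(A)$. It is affine, and upper semicontinuous by Lemma \ref{Llsc}. By Bauer's maximum principle \cite{Bau}, such a function on a compact convex set attains its
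maximum at an extreme point. At this point $\rho^\perp=\rho_\sg$, by Theorem \ref{T3}(i). So $\rho_\sg(K)>0$, and $A$ is not thick by Theorem \ref{Tsing}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Theorem \ref{T1} shows that (a) and (b) are equivalent and follow from (c).

Assume (d), and let $H\in\X_0(A)$. Since $\mu$ is the measure of a function in $\HH(A)$, Lemma \ref{Lthick} gives $\mu^\perp(K)=0$. Hence $\mu^\perp=0$, and (c) holds.

If (d) fails, take an extreme point $H$ with $\rho_\sg(K)>0$. It lies in $\X_0(A)$. Keep $h$, keep $\rho_\pm$ off $K$, and replace both measures by $\rho/2$ on $K$.
After normalization, the new system is in $\X_0(A)$ by Lemma \ref{Lmat}(b), and it violates Theorem \ref{T3}(ii). So (a) fails.
\end{proof}

We can now also describe the whole space. Let $I_n$ be the gaps, and put $A_n=\R\setminus I_n$. A conformal map of $\C_\infty\setminus\overline{I_n}$ onto $\C^+$ and the Herglotz representation
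identify $\X(A_n)$ with the space $\mathcal M_1(S^1)$ of probability measures on a circle; the point masses correspond to $\X_0(A_n)$ \cite[Section 3]{RemZ}.

By \eqref{split}, an $H\in\X(A)$ is determined by the Krein function $\xi$ of $h$ and the density $w=d\rho_+/d\rho$. For the set $A_n$, the measure $\rho^\perp$ is carried by $I_n$, by (K1) and (K2).
So the elements of $\X(A_n)$ correspond bijectively to the data $(\xi,w)$ on $I_n$. Here we use that the null sets of $\rho$ in $I_n$ depend only on $\xi|_{I_n}$, by (K4).
Restricting $(\xi,w)$ to each gap therefore defines a map
\[
\Phi:\X(A)\to\prod_n\X(A_n)\cong\prod_n\mathcal M_1(S^1).
\]
Its construction differs from that of the map in \cite[Theorem 9.1]{Rem}, and I do not claim that the two agree for finite gap sets.

\begin{Theorem}\label{Tprod}
The map $\Phi$ is continuous and onto, and $\X_0(A)$ is the preimage of the torus of point masses. It is a homeomorphism if and only if $A$ is thick.
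\end{Theorem}
\begin{proof}
To see that $\Phi$ is onto, extend given data on the gaps by $\xi=w=1/2$ on $K$. By Lemma \ref{Lmat}(b) and (K3), $H\in\X_0(A)$ if and only if on each gap $1-\xi$ is a down step and $w\in\{0,1\}$.
This gives the claim about $\X_0(A)$.

Let $H_k\to H$, and let $H_k'$ be the $n$th component of $\Phi(H_k)$. By compactness, we may assume that $H_k'\to H'$. The Krein functions converge weakly, so those of $h'$ and $h$ agree on $I_n$.
The quotients $h_k'/h_k$ converge to $h'/h$ locally uniformly on $I_n$. By (K4), $\rho'_{k,\pm}=(h_k'/h_k)\rho_{k,\pm}$ on $I_n$, and in the limit $\rho'_\pm=(h'/h)\rho_\pm$ there.
Thus $w'=w$ on $I_n$, and $H'$ is the $n$th component of $\Phi(H)$. This proves continuity.

If $A$ is thick, Lemma \ref{Lthick} for $h\equiv i$ gives $|K\setminus A|=0$. The same lemma then shows that $\xi=w=1/2$ on $K$ for all $H$. So $\Phi$ is injective, hence a homeomorphism.
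If $A$ is not thick, there is an $H$ with $\rho_\sg(K)>0$, and we can change $w$ on $K$ without changing $\Phi(H)$.
\end{proof}

\section{Examples}
\begin{Corollary}\label{Ccount}
Let $U\subseteq\R_\infty$ be a non-empty open set with countable boundary. Then $H\in\X(U)$ is extreme if and only if $H\in\X_0(U)$ and $\rho_\pm$ have no common point mass.
The set $U$ is thick if and only if
\begin{equation}\label{point}
\int_{U\cap(x-1,x+1)}\frac{dt}{|t-x|}=\infty
\end{equation}
for all $x\in\partial U$. For $x=\infty$, read this as $\int_U dt/(1+|t|)=\infty$.
\end{Corollary}
\begin{proof}
We have $K=U\cup\partial U$, and by (K1) no function in $\HH(U)$ has a singular part on $U$. The claim about thickness now follows from Theorem \ref{Tsing}, applied to $K$ and to single points.

Let $H\in\X_0(U)$. Then Theorem \ref{T3}(i) holds, and $\tau_\sg$ and $\rho_{+,\sg}\wedge\rho_{-,\sg}$ are carried by $\partial U$. So (ii) says that there is no common point mass.
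Condition (iii) is automatic. Indeed, the closed support of $\psi\tau_\sg\ne0$ is countable, so it has an isolated point $x\in\partial U$. Then $F_{\psi\tau_\sg}$ has a pole at $x$, and every neighborhood of $x$
has positive $\rho_\ac$ measure.
\end{proof}

\textit{Both inclusions in \eqref{incl} can be strict.} Let
\[
U=(\R_\infty\setminus[-1,1])\cup\bigcup_{n\ge1}(2^{-n},2^{-n}+4^{-n}).
\]
Put $\xi=1/2$ on $U$, $\xi=1$ on $[-1,0]$, and $\xi=0$ on $(0,1]\setminus U$. Let $m_+=m_-=E_\xi$; then $m_\pm(\infty)=i$, so this defines an $H\in\mathcal D(U)$.
By (K1)--(K3), $\rho^\perp=0$, while $\tau$ is supported by $K$ and has a point mass at $0$. Thus $H$ is an extreme point with an eigenvalue.
The rotated system, with $m$ functions $-1/m_\pm$, is unitarily equivalent to $H$ and lies in $\mathcal D_0(U)$. It is not extreme, since its measures $\rho_\pm$ share a point mass at $0$.

\medskip
\textit{Condition (iii) is not automatic on $\X_0(A)$.} Let $A$ be open and dense, with $|A^c|>0$. Then $K=\R_\infty$ and $\X_0(A)=\X(A)$, so the extreme points are dense in the whole space.
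The decomposable function $h=E_{\chi_A/2}+E_{1-\chi_A/2}$ is real off $A$. Assigning all of $\rho^\perp$ to $\rho_+$ gives a non-extreme point that satisfies (i) and (ii).

\medskip
\textit{Condition \eqref{point} does not imply thickness.} Let $\sigma$ be the usual measure on the middle thirds Cantor set $C$, let $\alpha=\log2/\log3$, and put $T(t)=\int d\sigma(s)/(s-t)$.
We insert bands at the zeros of $T$; related constructions appear in \cite{Li,NVY,PSZ}.

Recall that $\sigma((x-r,x+r))\simeq r^\alpha$ for $x\in C$ and $0<r\le1$. Let $J$ be one of the $2^{k-1}$ complementary intervals of length $3^{-k}$.
At distance $d\le|J|/2$ from an endpoint of $J$, the part of $\sigma$ on that side contributes $\gtrsim d^{\alpha-1}$ to $|T|$. The other side contributes $\lesssim|J|^{\alpha-1}$, with the opposite sign.
So $T$ has a zero $x_J\in J$ at distance at least $2c|J|$ from $C$, with $c>0$ independent of $J$. Let
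\[
B_J=\{t:|t-x_J|<c|J|/k\},\qquad U=(\R_\infty\setminus[-1,2])\cup\bigcup_JB_J .
\]
On $B_J$ we have $T'\lesssim|J|^{\alpha-2}$, and thus $\int_{B_J}|T|\,dt\lesssim2^{-k}k^{-2}$. These bounds are summable over all $J$.
Since $F_\sigma(t)=(1+t^2)T(t)+t$ and $C\subseteq\overline U$, the set $U$ is not thick. However, for $x\in C$, generation $k$ contributes $\gtrsim1/k$ to the integral in \eqref{point}. So \eqref{point} holds on $C$,
and it obviously holds at the other points of $\overline U$. Therefore no operator in $\mathcal D_0(U)$ has an eigenvalue, and still $\ext\mathcal D(U)\ne\mathcal D_0(U)$.

\section{Proof of Theorem \ref{T4}}
We use the following results from \cite{PR2}. The spaces $\mathcal J_0(L)$ are compact, and the ``only if'' part holds \cite[Proposition 1.4, Theorem 1.6(a)]{PR2}.
If $L_n\to L$ in the stated sense, then the distance from $J$ to $\mathcal J_0(L)$ tends to zero uniformly in $J\in\mathcal J_0(L_n)$ \cite[Theorem 1.7(a)]{PR2}.
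So it suffices to approximate a given $J\in\mathcal J_0(L)$ by matrices $J_n\in\mathcal J_0(L_n)$.

The matrices in $\mathcal J_0(L)$ correspond to the pairs in $\RR(L)$ for which $\mu$ is supported by $L$ and, near $\infty$,
\begin{equation}\label{jac}
m_+(z)=O(1/z),\qquad m_-(z)=z+O(1).
\end{equation}
For uniformly bounded matrices, convergence of the pairs implies convergence of the matrices; see \cite[Section 2]{PR2}. Let $H$ be the pair of $J$.
We first ignore \eqref{jac} and construct $H_n\in\RR(L_n)$, with $\mu_n$ supported by $L_n$, such that $H_n\to H$.
For this step, Lemma \ref{Lrot} allows us to assume that $\rho_\pm$ have no common point mass.

The Krein function $\xi$ of $G=-1/h$ equals $1/2$ on $L$ and is a down step on each component of $\R_\infty\setminus L$. Let $\xi_n=1/2$ on $L_n$. On each component of $\R_\infty\setminus L_n$, let $\xi_n$ be a down step
that is closest to $\xi$ in $L^1(\ell)$. For every component $I$ of $\R_\infty\setminus L$, Hausdorff convergence provides components $I_n$ of $\R_\infty\setminus L_n$ with $\ell(I\,\Delta\,I_n)\to0$.
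So $\xi_n\to\xi$ in $L^1(I,\ell)$. Since also $|L\setminus L_n|\to0$, we have $\xi_n\to\xi$ in $L^2(\ell)$. Put
\[
P_n=|G(i)|E_{\xi_n},\qquad Q_n=E_{\chi_{L_n}/2},\qquad Q=E_{\chi_L/2}.
\]
Then $P_n,Q_n\in\HH(L_n)$, and their measures are supported by $L_n$, by (K3). We have $P_n\to G$ and $Q_n\to Q$, and the moduli of the boundary values converge in measure.

The function $1/Q_n$ takes its values in a quadrant and has modulus $1$ at $z=i$. The mean value property for $\Re(e^{i\pi/4}/Q_n)^{3/2}$ and Fatou's lemma thus give
$\int|Q_n|^{-3/2}d\ell\le1/\cos(3\pi/8)$. On $L_n$ we have $|P_n+\epsilon Q_n|\ge\epsilon|Q_n|$. By uniform integrability, for fixed $\epsilon>0$,
\[
\frac{\chi_{L_n}}{|P_n+\epsilon Q_n|}\to\frac{\chi_L}{|G|+\epsilon|Q|}\quad\textrm{in }L^1(\ell).
\]
As $\epsilon\to0$, the right-hand side converges to $\chi_L/|G|$ in $L^1(\ell)$. So if $\epsilon_n\to0$ slowly enough, then $h_n=-1/(P_n+\epsilon_nQ_n)$ satisfies $h_n\to h$ and $\rho_n^\perp\to\rho^\perp$.
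Lemma \ref{Lsplit} now provides $H_n\in\RR(L_n)$ with $H_n\to H$, and $\mu_n$ is supported by $L_n$ by Lemma \ref{Lmat}(b).

It remains to restore \eqref{jac}; now $H$ is the original pair again. In the notation of the proof of Lemma \ref{Lmat}, the measures of $G_n,q_n,\widetilde G_n$ are supported by $[-R,R]$.
So these functions converge uniformly near $\infty$, and $q(\infty)=0$ in the limit. It follows that
\[
m_{n,+}=\frac{\widetilde G_n}{1-q_n},\qquad-\frac1{m_{n,-}}=\frac{G_n}{1-q_n}
\]
are holomorphic and converge uniformly on a fixed neighborhood of $\infty$. Their values $\alpha_n,\beta_n$ at $\infty$ are real and tend to zero.
Acting on $H_n$ by $u\mapsto(u-\alpha_n)/(1-\beta_nu)$ produces a pair with $m_+=O(1/z)$ and $m_-=c_nz+O(1)$, where $c_n\to1$. Divide both functions by $c_n$.
The new pairs satisfy \eqref{jac}, their spectral measures are still supported by $L_n$, and they converge to $H$. They define the required matrices $J_n$. \qed

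\end{document}
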